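# One translation lemma proves both firing-squad barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giam recently proved two barriers for the half-line of every minimal-time solution of the firing squad synchronization problem. Periodicity behind the front starts late (the speed-1/3 barrier), and no wedge at the left border is periodic in both time and space. The two proofs use separate constructions. We derive both theorems from one lemma, proved by following a disagreement between two space-time diagrams backwards in time. The second barrier comes out stronger: a single period vector that is not purely temporal is already impossible, on a strip of bounded width. The proofs are self-contained.

## 1. Setting and results

### Definitions

Let $S$ be a set of $k$ states containing three distinct states $\mathsf L$ (quiescent), $\mathsf G$ (general) and $\mathsf F$ (firing). Let $*\notin S$ be the border symbol. A *rule* $\delta$ assigns a state to each triple (left neighbour, cell, right neighbour) of non-firing states, where one of the two neighbours may instead be $*$. It satisfies
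$$\delta(\mathsf L,\mathsf L,\mathsf L)=\delta(\mathsf L,\mathsf L,*)=\mathsf L .$$
We treat the border as a state that never changes. That is, we extend $\delta$ to $(S\cup\{*\})^3$ by $\delta(\cdot,*,\cdot)=*$, and by the value $\mathsf F$ on the triples that are still undefined.

A *cell* is a pair $(t,i)$ of a time $t\ge0$ and a position $i\in\mathbb Z$. For $t\ge1$, its *parents* are $(t-1,i-1)$, $(t-1,i)$ and $(t-1,i+1)$. For $2\le n\le\infty$, the diagram $C_n$ starts at time $0$ with $\mathsf G$ at position $1$, with $\mathsf L$ at the positions $2\le i\le n$, and with $*$ elsewhere. Each later value is obtained by applying $\delta$ to the values of the parents. For finite $n$ we call $C_n$ the *line of length $n$*, and we call $C:=C_\infty$ the *half-line*.

The rule *synchronizes* the line of length $n$ if $C_n(2n-2,i)=\mathsf F$ for $1\le i\le n$ and $C_n$ contains no $\mathsf F$ before time $2n-2$. A *minimal-time solution* synchronizes all lines.

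The *depth* of the cell $(t,i)$ is $t+1-i$. For $j\ge 0$, *depth row $j$* is the sequence $t\mapsto C(t,t+1-j)$, $t\ge j$. Let $\theta(j)$ be the least $t_0\ge j$ such that this row is periodic on $[t_0,\infty)$.

A vector $v\in\mathbb Z^2$ is a *period* of $C$ on a set $\Sigma$ of cells if $C(x)=C(x+v)$ whenever $x,x+v\in\Sigma$.

### Previous results

The problem is due to Myhill (see Moore [6]). Minimal-time solutions were given by Goto [3], Waksman [7], Balzer [1] and, with six states, Mazoyer [5]. Giam [2] proved the following for every minimal-time solution, with any number of states.

- **Speed-1/3 barrier** [2, Theorem 3.4]. Every depth row is eventually periodic. For every $n\ge4$ there is a depth $j\le n$ with $\theta(j)>n+j/2-5/2$. Hence $\limsup_{j\to\infty}\theta(j)/j\ge3/2$.
- **Left-border barrier** [2, Theorem 4.2]. There are no $s,p,q\ge1$, $\alpha>0$ and $t_0$ such that both $(p,0)$ and $(0,q)$ are periods of $C$ on the wedge $\{(t,i): s\le i\le\alpha t,\ t\ge t_0\}$.

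I know of no proofs of these theorems other than those in [2].

### What is new

The main contribution is one short proof of both barriers, in the following forms.

**Theorem A.** *In a minimal-time solution, every depth row is eventually periodic. For every $n\ge2$ there is a depth $0\le j\le n-1$ with*
$$\theta(j)\ge n-1+j/2 .$$
*Hence $\theta(j)\ge 3j/2$ for infinitely many $j$.*

**Theorem B.** *Consider a minimal-time solution with $k$ states. Let $s\ge1$, $b\ge1$, $t_0\ge0$ and $a$ be integers. Then $(a,b)$ is not a period of $C$ on the strip*
$$\Sigma=\{(t,i):\ s\le i\le 2bk^{2s},\ t\ge t_0\}.$$

Theorem A contains the speed-1/3 barrier. Its slightly better constant is only a matter of bookkeeping.

Theorem B with $(a,b)=(0,q)$ contains the left-border barrier, since the wedge contains the strip from some time on. It also shows that the time period $(p,0)$ is not needed, and that $(0,q)$ may be replaced by any vector with a nonzero spatial component.

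Sections 2 and 3 contain the whole proof. Section 4 recovers the related statements of [2], and Section 5 compares the proofs. The computer-assisted results of [2] on four and five states are not treated here.

## 2. The translation lemma

We use two standard facts, valid for every rule:
$$C_n(t,i)=\mathsf L\quad\text{if } t+1<i\le n\qquad(2\le n\le\infty),\tag{1}$$
$$C_n(t,i)=C(t,i)\quad\text{if } i\le n\text{ and } t+i\le 2n-2\qquad(2\le n<\infty).\tag{2}$$
Both hold at $t=0$ and follow by induction on $t$. In (1), the parents carry $(\mathsf L,\mathsf L,\mathsf L)$ or $(\mathsf L,\mathsf L,*)$. In (2), if $i=n$ then both sides are $\mathsf L$ by (1), and if $i<n$ then the parents satisfy the same two inequalities.

By (2) with $n$ large, the half-line of a minimal-time solution contains no $\mathsf F$. So our extension of $\delta$ gives the same half-line as in [2].

A *checkpoint* of the line of length $n$ is a cell $z=(u,y)$ with
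$$u+y=2n-2,\qquad 1\le y\le n .$$
At time $u$ the line agrees with the half-line up to position $y$, and it is due to fire $y$ steps later. The *$m$-tail* of $z$ is the word formed by the next $m$ cells of that line:
$$C_n(u,y+1)\,C_n(u,y+2)\cdots C_n(u,y+m).$$
It may contain border symbols.

**Translation lemma.** *Let $\delta$ synchronize the lines of lengths $n$ and $n'$, which may be equal. Let $z=(u,y)$ and $z+v=(u',y')$ be checkpoints of these two lines, respectively, with $y<y'$. Suppose that they have the same $m$-tail, where $1\le m\le n$. Then $C(x)\ne C(x+v)$ for some cell $x=(t,i)$ with*
$$t\ge u,\qquad 2n-3\le t+i\le 2n-2,\qquad t-i\le 2n-2-m.\tag{3}$$
*These inequalities imply $(m-1)/2\le i\le y$.*

*Proof.* Call a cell $x$ of time at least $u$ *bad* if $C_n(x)\neq C_{n'}(x+v)$. The cell $(u+y,m)$ is bad: it carries $\mathsf F$ in $C_n$, while its translate has time $u'+y<u'+y'=2n'-2$.

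Both diagrams obey the same rule, so every bad cell later than $u$ has a bad parent. Follow bad parents from $(u+y,m)$ back to time $u$. The path ends at a position at most $y+m$. Since the tails are equal, it ends at a position at most $y$.

Along the path, $t+i$ therefore starts above $2n-2$ and ends at or below $2n-2$. Let $x=(t,i)$ be the first cell of the path with $t+i\le2n-2$. Each step lowers $t+i$ by at most $2$ and does not increase $t-i$, so $x$ satisfies (3).

The position of $x$ is at most $y\le n$. The position of $x+v$ is thus at most $y'\le n'$, and its coordinate sum is at most $2n'-2$. So (2) applies to both cells:
$$C(x)=C_n(x)\ne C_{n'}(x+v)=C(x+v).\qquad\blacksquare$$

The picture shows the case $y=5$, $m=4$. A backward path from `F` runs through the cells `+` until it meets the tail `T` or a cell satisfying (3), marked `o` or `z`.

```
position    1 2 3 4 5 6 7 8 9
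time u      . . . o z T T T T
            . . o o + + + + .
            . o o + + + + . .
            . o + + + + . . .
            . . + + + . . . .
time u+y    . . . F . . . . .
```

## 3. The two barriers

It remains to find equal tails. At the right border they are equal automatically. Near the left border the pigeonhole principle supplies them.

**Proof of Theorem A.** The parents of a cell of depth $j$ have depths $j$, $j-1$ and $j-2$, and cells of negative depth carry $\mathsf L$ by (1). So the vector of values at depths $0,\dots,j$ evolves by iterating a fixed map on a finite set. Hence every depth row is eventually periodic.

Fix $n\ge2$, and let $P\ge1$ be a common period of the periodic parts of the rows $0,\dots,n-1$. The checkpoints $(n-2,n)$ and $(n-2+P,n+P)$, of the lines of lengths $n$ and $n+P$, both have the $n$-tail $*^n$. The lemma with $m=n$ gives a cell $(t,i)$ satisfying (3), with $i\ge1$ and
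$$C(t,i)\ne C(t+P,i+P).$$
These two cells have the same depth $j=t+1-i$. We have $j\ge0$ by (1) and $j\le n-1$ by (3). By the choice of $P$, row $j$ is not yet periodic at time $t$. Therefore
$$\theta(j)\ \ge\ t+1\ =\ \frac{(t+i)+j+1}{2}\ \ge\ n-1+\frac j2\ \ge\ \frac{3j}2 .$$
Since $\theta(j)\ge n-1$, a given $j$ serves only finitely many $n$. So infinitely many depths $j$ occur. $\blacksquare$

**Proof of Theorem B.** Suppose that $(a,b)$ is a period on $\Sigma$. The strip is convex, so every multiple of $(a,b)$ is also a period on $\Sigma$. For an even integer $U$, consider the cells
$$z_r=(U+2ra,\ 2rb),\qquad 1\le r\le k^{2s}.$$
Their coordinate sums are even. If $U$ is large, they have times at least $t_0$ and are checkpoints of lines of lengths at least $2bk^{2s}+2s$. Their $2s$-tails then contain neither $*$ nor $\mathsf F$. There are only $(k-1)^{2s}<k^{2s}$ such words, so some $z_r$ and $z_{r'}$ with $r<r'$ have the same tail.

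Apply the lemma with $m=2s$ and $v=z_{r'}-z_r=2(r'-r)(a,b)$. It gives a cell $x$ with $C(x)\ne C(x+v)$. This cell is no earlier than $z_r$, and its position lies in $[s,2rb]$. Thus $x+v$ is no earlier than $z_{r'}$, and its position lies in $[s,2r'b]$. Both cells lie in $\Sigma$, a contradiction. $\blacksquare$

## 4. Related statements

Nothing in this section is needed for Theorems A and B. It shows that the shorter proof also yields the corollary of the second barrier, and the two finite lemmas that [2] uses in its computations.

**No eventually regular half-line** [2, Corollary 4.3]. The half-line is *eventually regular* if there are $t_1$ and $P\ge1$ with the following property. For each residue $0\le r<P$ and all $\nu\ge0$, the word $C(t,1)\cdots C(t,t+1)$ at time $t=t_1+r+\nu P$ is
$$w_0\,c_1^{\,e_1+\nu d_1}\,w_1\cdots c_h^{\,e_h+\nu d_h}\,w_h ,$$
where $h$, the words $w_j$, the nonempty words $c_j$ and the integers $e_j,d_j\ge0$ depend only on $r$.

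This cannot happen in a minimal-time solution. Since the word grows with $\nu$, each residue has some $d_j>0$. The first such block starts at a fixed position, and its length tends to infinity. Let $s$ be the largest of these $P$ starting positions, and let $q$ be the product of the corresponding lengths $|c_j|$. From some time on, $(0,q)$ is a period on the strip $s\le i\le2qk^{2s}$, contrary to Theorem B.

The next two statements assume only that the named lines are synchronized, as does the translation lemma. If the line of length $n$ is synchronized, (1) and (2) show that $C$ has no $\mathsf F$ on the cells with $t+i\le 2n-2$. So the extension of $\delta$ again plays no role.

**The pumping lemma** [2, Lemmas 3.2 and 3.3]. *If $\delta$ synchronizes the lines of lengths $n$ and $n+P$, where $P\ge1$, then $C(x)\ne C(x+(P,P))$ for one of the cells*
$$x=(n-2+\kappa,\,n-\kappa),\ \ 0\le\kappa\le \tfrac n2,\qquad\text{or}\qquad x=(n-3+\kappa,\,n-\kappa),\ \ 1\le\kappa\le\tfrac{n+1}2 .$$

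*Proof.* Apply the translation lemma to $(n-2,n)$ and $(n-2+P,n+P)$ with $m=n$. The listed cells are exactly the solutions of (3). $\blacksquare$

**The left-border lemma** [2, Lemma 4.1]. *Let $\delta$ synchronize the line of length $n$. Let $s,\ell\ge1$ and $s\le Y\le n-s$. Suppose that the words $i\mapsto C(2n-2-i,i)$ on $[s,Y]$ and $i\mapsto C(2n-3-i,i)$ on $[s,Y-1]$ are $\ell$-periodic. Then $Y-s\le(k-1)^{2s}\ell$.*

*Proof.* Otherwise the checkpoints $(2n-2-y,y)$ with $y=1+r\ell$ and $0\le r\le(k-1)^{2s}$ all satisfy $y\le Y-s\le n-2s$. Their $2s$-tails avoid $*$ and $\mathsf F$, so two of them coincide, say at positions $y<y'$. The translation lemma gives two cells with different values on one of the two anti-diagonals. Their positions lie in $[s,y']\subseteq[s,Y-1]$ and differ by $y'-y$, a multiple of $\ell$. This contradicts the periodicity. $\blacksquare$

## 5. Comparison and credit

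In [2], each barrier has its own apparatus.

- The first uses relative coordinates, input words, a recursively defined partial map with a determinacy lemma, an exact computation of a dependency cone, and a pumping lemma.
- The second cuts the diagram into chains and then into skewed slices with a parity-dependent recursion. It shows that the slices form a finite automaton and pumps that automaton by a downward induction. It then converts the two periods of the wedge into a period along an anti-diagonal.

The translation lemma replaces both constructions, for three reasons.

1. Following one bad path makes it unnecessary to describe how a region is computed from its boundary. In particular, an ordinary horizontal word can replace the slices and their automaton.
2. Once $*$ is a state, the right border is just a particular tail, so one lemma covers both ends of the line.
3. At the left border, [2] compares one line with itself, which forces the translation to run along an anti-diagonal. We allow two different lengths, so we can translate directly by a multiple of the given period. This removes the conversion step and, with it, the need for a second period.

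The two barriers are Giam's. So are the ideas of comparing lengths that differ by a common period and of applying the pigeonhole principle to $2s$ cells to force an early firing. Facts (1) and (2) underlie the classical lower bound $2n-2$ and are Lemmas 2.1 and 2.2 of [2]. Tracing a disagreement backwards is a standard device; [2, Lemma 2.4] uses it for another purpose, comparing a line with the untranslated half-line. Matching two computations along a short common interface is in the spirit of Hennie's crossing sequences [4].
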